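\documentclass[pre,onecolumn]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}

\begin{document}

\title{Optimal eigenvalue cut-off at finite norm in the cubic-quintic nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Localized stationary solutions of the two-dimensional cubic-quintic nonlinear Schr\"odinger equation exist only for eigenvalues $\beta$ below a cut-off $\beta_*$. We determine how close to $\beta_*$ a solution of large given norm can come. For all solutions, real or complex and without any symmetry, we prove an explicit lower bound on the norm which diverges as $(\beta_*-\beta)^{-2}$, with the optimal exponent and constant. The previous general bound diverges as $(\beta_*-\beta)^{-1/2}$. Near the cut-off we find the exact optimum: the ground state is the only solution of least norm, and a divergent gap separates it from all the others. The proofs combine the Pohozaev identity with a geometric inequality for the level sets of the modulus. An asymptotically optimal bound is also obtained for every double-power nonlinearity in every dimension $d\geq2$.
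\end{abstract}

\maketitle

\section{Introduction}

Nonlinear Schr\"odinger equations (NLSE) with competing nonlinearities describe self-trapped waves in optical media, plasmas and Bose-Einstein condensates \cite{Kivshar,Sulem}. The basic example is the cubic-quintic model
\begin{equation}
i\frac{\partial\psi}{\partial z}=-\Delta\psi-g|\psi|^2\psi+h|\psi|^4\psi,\qquad g,h>0 .
\end{equation}
Its stationary states $\psi=u(x)e^{i\beta z}$, $\beta>0$, obey
\begin{equation}\label{stat}
\beta u=\Delta u+\left(g|u|^2-h|u|^4\right)u .
\end{equation}
By a localized solution we mean any nonzero solution $u\in H^1(\mathbb{R}^2;\mathbb{C})$. Its norm is $N=\int|u|^2dx$.

Prytula, Vekslerchik and P\'erez-Garc\'{\i}a \cite{PVP} gave a short proof that all localized solutions satisfy
\begin{equation}
\delta\equiv1-\frac{\beta}{\beta_*}>0,\qquad \beta_*=\frac{3g^2}{16h}.
\end{equation}
Integrating along a branch of solutions, they also bounded the norm from below. Their argument gives $gN\geq\frac12N_T\,\delta^{-1/2}$, where $N_T\approx11.70$ is the norm of the Townes soliton. The number $\beta_*$ cannot be lowered, because a positive solution exists for each $\beta\in(0,\beta_*)$ \cite{BL,BGK}. What can be improved is the cut-off for solutions of a given norm.

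Later progress on the norm has concerned the positive solution, which is radial and unique up to translations \cite{GNN,ST,LRN}. We call it, with its translates and phase rotations, the ground state, and denote its norm by $N_0(\beta)$. Lewin and Rota Nodari \cite[Theorem 4]{LRN} proved that $gN_0\sim\pi/\delta^2$ and $N_0'>0$ as $\delta\to0$. Their theorem covers all dimensions $d\geq2$ and sharpens three-dimensional estimates of Ref.~\cite{KOPV}. Monotonicity of $N_0$ on the whole interval, conjectured in Refs.~\cite{CS,LRN}, is established in recent preprints \cite{Ricaud}. Flat-top vortices and Q-balls have been studied by numerical and asymptotic methods \cite{PW,Coleman,AH}. These works rest on a radial ordinary differential equation, so they leave open whether some other solution approaches the cut-off with a much smaller norm. For arbitrary solutions we know of no rate of divergence better than that of Ref.~\cite{PVP}.

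Here we prove two results.

\medskip\noindent
(A) {\it For every $\beta$, every localized solution satisfies}
\begin{equation}\label{A}
gN\geq\max\left\{\frac{4\pi}{\delta^2(4+\delta)},\ \frac{2\pi}{1-\sqrt{1-\delta}}\right\}.
\end{equation}

\noindent
(B) {\it There is an absolute constant $\delta_0>0$ such that, for $\delta<\delta_0$, every localized solution other than the ground state satisfies}
\begin{equation}\label{B}
gN\geq gN_0(\beta)+\frac{1}{5\delta},\qquad\text{\it while}\qquad gN_0(\beta)=\frac{\pi}{\delta^2}+O(1).
\end{equation}

The bound (\ref{A}) improves that of Ref.~\cite{PVP} at every $\beta$, and both its exponent and its constant are optimal as $\delta\to0$. Result (B) identifies the best possible bound near the cut-off, namely $N\geq N_0(\beta)$. It gives the exact largest eigenvalue at every sufficiently large norm.

The main obstacle is the phase. Real solutions obey pointwise gradient bounds of Modica's type \cite{Modica}, but such bounds can fail for systems \cite{Smyrnelis}. We recover them at the points where a level set of $|u|$ touches a supporting line, and we count these points with the area formula. The counting follows the Alexandrov--Bakelman--Pucci method, as used for the isoperimetric inequality by Cabr\'e \cite{Cabre} and for phase transitions by Savin \cite{Savin}.

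Section \ref{sec-statement} fixes the notation and collects the identities we need. Section \ref{sec-cutoff} proves (A) and (B). Section \ref{sec-zero} treats small eigenvalues, and Sec.~\ref{sec-general} other dimensions and nonlinearities. Section \ref{sec-conclusion} contains a summary and the question left open.

\section{Statement of the problem}
\label{sec-statement}

Put $u(x)=(3g/4h)^{1/2}\,w(\sqrt{\beta_*}\,x)$, $\rho=|w|$ and $n=\rho^2$. Then Eq.~(\ref{stat}) becomes
\begin{equation}\label{w}
\Delta w=V(n)w,\qquad V(n)=1-\delta-4n+3n^2,
\end{equation}
and $gN=4P$, where $P=\int n\,dx$. Define
\begin{equation}
H(t)=t^2(1-t^2)^2,\qquad F(t)=\tfrac12\left[\delta t^2-H(t)\right],\qquad f(t)=F'(t)=-tV(t^2).
\end{equation}
Localized solutions are smooth and tend to zero at infinity. They satisfy the energy and Pohozaev identities \cite{BL,CS}
\begin{equation}\label{poh}
K\equiv\int|\nabla w|^2dx=-\int nV(n)\,dx,\qquad \delta P=\int H(\rho)\,dx .
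\end{equation}
The second one shows that $\delta>0$, and it reduces our problem to a lower bound for $\int H(\rho)\,dx$.

Write $\delta=2\eta+3\eta^2$ with $0<\eta<1/3$. Then $V=3(n-n_0)(n-n_1)$, where
\begin{equation}
n_0=t_0^2=\tfrac13-\eta,\qquad n_1=t_1^2=1+\eta .
\end{equation}
The function $F$ decreases on $[0,t_0]$ and increases on $[t_0,t_1]$. Its maximum over $t\geq0$ is
\begin{equation}\label{F1}
F_1=F(t_1)=\eta n_1^2=\tfrac12\left(\delta+\eta^2+2\eta^3\right)\leq\tfrac18\,\delta(4+\delta).
\end{equation}

Where $w\neq0$ we can write locally $w=\rho e^{i\theta}$, and Eq.~(\ref{w}) splits into
\begin{equation}\label{polar}
\Delta\rho+f(\rho)=\rho|\nabla\theta|^2\equiv\mu,\qquad \nabla\cdot(\rho^2\nabla\theta)=0 .
\end{equation}
At a positive local maximum of $\rho$ we have $f(\rho)\geq0$, that is, $t_0\leq\rho\leq t_1$. In particular $\rho\leq t_1$ everywhere.

Below, $C$ and $c$ are positive absolute constants. The symbols $O(\cdot)$ and $o(1)$ refer to $\delta\to0$ and are uniform over all localized solutions.

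\section{Cut-off at finite norm in the cubic-quintic NLSE}
\label{sec-cutoff}

\subsection{Contact points}
\label{sec-contact}

In this subsection the dimension $d\geq2$ is arbitrary and $f=F'$ is any continuous function. We assume only that $\rho\geq0$ is continuous and tends to zero at infinity, and that on $\{\rho>0\}$ it is $C^2$ with $\mu=\Delta\rho+f(\rho)\geq0$. At points where $\rho>0$ and $p=|\nabla\rho|>0$, set
\begin{equation}
\Psi=(\rho,-\nabla\rho/p)\in(0,\infty)\times S^{d-1},
\end{equation}
and let $A$ be the restriction of $-D^2\rho$ to the tangent space of the level set.

Fix $\tau\geq0$, a nonempty union $\Omega$ of components of $\{\rho>\tau\}$, and a unit vector $\alpha$. For $t>\tau$ the set $\Omega\cap\{\rho\geq t\}$ is a compact subset of $\Omega$. We may therefore define $M=\max_\Omega\rho$ and
\begin{equation}
m(s)=\max\{\rho(x):x\in\Omega,\ x\cdot\alpha\geq s\},\qquad s<s_1=\sup_{x\in\Omega}x\cdot\alpha .
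\end{equation}
The function $m$ is nonincreasing, equals $M$ for large negative $s$, and tends to $\tau$ as $s\to s_1$. If $x$ realizes $m(s)$, then
\begin{equation}\label{touch}
m(s+\xi)\geq\rho(x+\xi\alpha)\quad\text{for small }|\xi|,\quad\text{with equality at }\xi=0 .
\end{equation}
For $s\leq s'<s_1$ these points $x$ stay in a compact subset of $\Omega$. Hence the admissible range of $\xi$, and the bounds on the first two derivatives of the right-hand side, are uniform. It follows that $m$ is locally Lipschitz, and locally convex after adding a multiple of $s^2$. So $m'$ has locally bounded variation, the singular part of the measure $dm'$ is nonnegative, and $m$ is twice differentiable almost everywhere \cite{EG}.

Call $s$ good if $m$ is twice differentiable at $s$ and $m'(s)<0$. For such $s$, Eq.~(\ref{touch}) gives $\partial_\alpha\rho(x)=m'(s)$ and $\partial_\alpha^2\rho(x)\leq m''(s)$. Moreover, $x$ is a local maximum of $\rho$ on the hyperplane through $x$ orthogonal to $\alpha$. Thus $\Psi(x)=(m(s),\alpha)$, $p=|m'(s)|$, $A\geq0$, and
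\begin{equation}\label{sub}
m''+f(m)\geq\partial_\alpha^2\rho+f(\rho)=\operatorname{tr}A+\mu\geq0 .
\end{equation}

Consider the energy $E=\frac12m'^2+F(m)$. The product rule for functions of bounded variation gives $dE=\overline{m'}\,[dm'+f(m)\,ds]$, where $\overline{m'}\leq0$ is the mean of the two one-sided derivatives. By Eq.~(\ref{sub}) and the sign of the singular part,
\begin{equation}\label{dE}
-dE\geq|m'|\,[m''+f(m)]\,ds\geq0 .
\end{equation}
So $E$ decreases from $F(M)$ to a limit which is at least $F(\tau)$. Since $m$ is locally Lipschitz and monotone, almost every $t\in(\tau,M)$ equals $m(s)$ for exactly one $s$, and this $s$ is good. Put $q(t)=m''(s)+f(t)$ and integrate Eq.~(\ref{dE}) with the change of variable $t=m(s)$. We arrive at the following statement.

\medskip\noindent
{\it For each $\alpha$ there is a function $q\geq0$ with
\begin{equation}\label{budget}
\int_\tau^Mq(t)\,dt\leq F(M)-F(\tau),
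\end{equation}
and for almost every $t\in(\tau,M)$ there is a ``contact point'' $x\in\Omega$, with $\Psi(x)=(t,\alpha)$, at which}
\begin{equation}\label{contact}
A\geq0,\qquad \operatorname{tr}A+\mu\leq q(t),\qquad F(\tau)\leq\tfrac12p^2+F(t)\leq F(M).
\end{equation}

To count contact points we compute the Jacobian $j$ of $\Psi$. The function $\rho$ has normal derivative of size $p$ and zero tangential derivative, while the tangential derivative of $-\nabla\rho/p$ is $A/p$. Hence $j=p^{2-d}|\det A|$. By the area formula \cite{EG}, the image of $\{j=0\}$ is a null set, and every Borel function $\phi\geq0$ satisfies
\begin{equation}\label{area}
\int\phi\,dx\geq\int_{S^{d-1}}d\alpha\int_0^\infty dt\sum_{x\in\Psi^{-1}(t,\alpha)}\frac{\phi(x)}{j(x)} .
\end{equation}
In the plane, $j=\operatorname{tr}A$ at contact points, so that $j+\mu\leq q(t)$ there.

\subsection{Existence of a norm-dependent cut-off}
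\label{sec-A}

Return to $d=2$ and take $\tau=0$. Since $q\geq j>0$ for almost all $(t,\alpha)$ with $t<M$, Eq.~(\ref{budget}) shows that $F(M)>0$. Let $W\geq0$ be continuous. In Eq.~(\ref{area}) take $\phi=W(\rho)$ on $\Omega$ and $\phi=0$ elsewhere, and keep only the contact point in the sum. The Cauchy--Schwarz inequality and Eq.~(\ref{budget}) give $\int_0^MW/q\,dt\geq(\int_0^M\sqrt W\,dt)^2/F(M)$. Therefore
\begin{equation}\label{key}
\int_\Omega W(\rho)\,dx\geq\frac{2\pi}{F(M)}\left(\int_0^M\sqrt{W(t)}\,dt\right)^2 .
\end{equation}

First take $W=H$, and put $S=\int_0^M\sqrt H\,dt$. If $M\geq1$, then $S\geq1/4$ and $F(M)\leq F_1$. If $M^2=1-y<1$, then $S=(1-y^2)/4$ and
\[
2F(M)=(1-y)(\delta-y^2)\leq\delta(1-y^2)^2 .
\]
Using Eq.~(\ref{F1}), in both cases we get
\begin{equation}\label{base}
\int_\Omega H(\rho)\,dx\geq B\equiv\frac{2\pi S^2}{F(M)}\geq\frac{\pi}{\delta(4+\delta)}\geq\frac{\pi}{4\delta}-\frac{\pi}{16}.
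\end{equation}
Together with Eq.~(\ref{poh}) and $gN=4P$, this is the first bound in Eq.~(\ref{A}).

Next take $W=t^2$. Then $P\geq\pi M^4/[2F(M)]$, and
\[
\frac{2F(M)}{M^4}=2-M^2-\frac{1-\delta}{M^2}\leq2-2\sqrt{1-\delta}.
\]
This is the second bound, and (A) is proved. The argument applies to each component of $\{u\neq0\}$ separately, so for a real solution with $\nu$ nodal domains the right-hand side of Eq.~(\ref{A}) can be multiplied by $\nu$.

Since $(1+\delta/4)^{-1/2}\geq1-\delta/8$, we can solve for the eigenvalue. {\it Every localized solution of norm $N$ satisfies}
\begin{equation}\label{cutN}
\beta\leq\beta_*\min\left\{1-\frac{1}{\sqrt{gN/\pi}+1/8},\ \left(1-\frac{2\pi}{gN}\right)^2\right\}.
\end{equation}

\subsection{Behavior of the ground state near cut-off}
\label{sec-ground}

To compare other solutions with the ground state we need $N_0$ beyond leading order. Let $\delta$ be small and let $w=Q(r)$ be the positive solution. It is decreasing with $Q<t_1$ \cite[Theorem 2]{LRN}, and it has the usual exponential decay, $-Q'/Q\to\sqrt{1-\delta}$ as $r\to\infty$. With $p=-Q'$ we have $[\frac12p^2+F(Q)]'=-p^2/r$, whence
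\begin{equation}\label{friction}
p^2\geq-2F(Q),\qquad \int_0^\infty\frac{p^2}{r}\,dr=F(Q(0)).
\end{equation}

Put $k=Q(n_1-n)$. Expanding, one checks that $k^2+\eta nV=(1+3\eta)(H-\eta^2n)$. By Eq.~(\ref{poh}) this gives
\begin{equation}\label{moment}
2\eta(1+\eta)(1+3\eta)P=\int k^2dx-\eta K .
\end{equation}
The ratio $\omega=p/k\geq0$ satisfies $\omega(0)=0$, $\omega(\infty)=\sqrt{1-\delta}/n_1<1$ and
\begin{equation}\label{riccati}
\omega'=(3n-n_1)(1-\omega^2)+4\eta-\frac{\omega}{r},\qquad
\left(\ln\frac{n_1-n}{n}\right)'=2n_1\omega .
\end{equation}
Where $\omega=1$ we have $\omega'=4\eta-1/r$, which is strictly increasing in $r$. A component $(r_1,r_2)$ of $\{\omega>1\}$ would require $\omega'(r_1)\geq0\geq\omega'(r_2)$, which is impossible. Hence $\omega\leq1$. Then $\omega'\leq C$, so also $\omega\leq Cr$.

Since $F(Q(0))>0$, we have $n(0)>1-\sqrt\delta$, and we can define $R$ by $n(R)=1/2$. For $r\leq R$ the function $y=1-\omega\in[0,1]$ obeys $y'\leq-y/3+1/r$. Integration from $r/2$ to $r$ gives $y\leq C/r$. For $r\geq R$, Eq.~(\ref{friction}) gives $\omega^2\geq[(1-n)^2-\delta]/(n_1-n)^2\geq1-C\delta$. Thus
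\begin{equation}\label{omega}
0\leq1-\omega\leq C(\delta+1/r)\qquad\text{for all }r>0 .
\end{equation}
In particular $\omega\geq1/2$ for $r\geq C$, and the second equation in (\ref{riccati}) yields
\begin{equation}\label{decay}
n\leq Ce^{R-r}\ \ (r\geq R),\qquad n_1-n\leq Ce^{r-R}\ \ (r\leq R),\qquad k^2\leq Ce^{-|r-R|}.
\end{equation}
It follows that $\pi R^2/2\leq P\leq C(R+1)^2$. Result (A) then gives $R\geq c/\delta$. Equation (\ref{moment}) gives $\delta P\leq CR$, and so $R\leq C/\delta$.

By Eq.~(\ref{omega}), $|1-R\omega/r|\leq C\delta(1+|r-R|)$ for $r\geq R/2$. For $r\leq R/2$ the same quantity is at most $CR$. With Eq.~(\ref{decay}) we obtain
\[
\int\left(k-\frac{Rp}{r}\right)^2dx=\int k^2\left(1-\frac{R\omega}{r}\right)^2dx\leq C\delta .
\]
The minimum over $\lambda$ of $\int(k-\lambda p/r)^2dx$ therefore lies between $0$ and $C\delta$. Evaluating this minimum with Eq.~(\ref{friction}), we find
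\begin{equation}
\int k^2dx=\frac{2\pi}{F(Q(0))}\left(\int_0^{Q(0)}t(n_1-t^2)\,dt\right)^2+O(\delta)=\frac{\pi n_1^2}{8\eta}+O(\delta).
\end{equation}
In the last step we replaced $Q(0)$ by $t_1$, from which it differs by at most $Ce^{-c/\delta}$. Equations (\ref{omega}) and (\ref{decay}) also give $K=\int\omega^2k^2dx=\int k^2dx+O(1)$. We substitute in Eq.~(\ref{moment}) and use $\delta^2=4\eta^2[1+3\eta+O(\eta^2)]$ to conclude that
\begin{equation}\label{N0}
gN_0=\frac{\pi(1-\eta^2)}{4\eta^2(1+3\eta)}+O(1)=\frac{\pi}{\delta^2}+O(1).
\end{equation}

\subsection{Behavior of the other solutions near cut-off}
\label{sec-excited}

By Eqs.~(\ref{poh}) and (\ref{N0}), the ground state has $\int H\,dx=\pi/(4\delta)+O(\delta)$. The bound (\ref{base}) misses this value by $\pi/16$. We now show that every other solution gains more than this deficit. Let $w$ be a localized solution which is not the ground state, and let $M$, $S$, $B$ and $q$ refer to $\tau=0$ and $\Omega=\{\rho>0\}$. There are two cases.

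\subsubsection{The set $\{\rho>\tau\}$ is disconnected for some $\tau\in(0,t_0)$}

Choose two components, with maxima $M_1\geq M_2\geq t_0$. By Eq.~(\ref{budget}), $F(M_2)\geq F(\tau)>F(t_0)$. Hence $M_2>t_0$ and $D=F(M_2)-F(t_0)>0$. Fix $\alpha$. For almost every $t\in(t_0,M_2)$ we have a contact point $x_0$ of $\{\rho>0\}$, and contact points $x_1,x_2$ of the two components, with functions $q_1,q_2$. By Eq.~(\ref{budget}), $\int q_2\,dt\leq D$.

If $F(M_2)<0$, then $x_2\neq x_0$, because $\frac12p^2+F(t)$ is negative at $x_2$ and nonnegative at $x_0$ by Eq.~(\ref{contact}). In this case put $\tilde q=q_2$.

If $F(M_2)\geq0$, we use that at least one of $x_1,x_2$ differs from $x_0$, and put $\tilde q=q_1+q_2$. Now $D\geq-F(t_0)=2/27+o(1)$, so $\int q_1\,dt\leq F_1-F(t_0)\leq2D$ for small $\delta$.

In either case the sum in Eq.~(\ref{area}) contains, besides $x_0$, a point with $j\leq\tilde q(t)$, where $\int_{t_0}^{M_2}\tilde q\,dt\leq3D$. Applying the Cauchy--Schwarz inequality to each of the two terms, we get
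\[
\int H(\rho)\,dx\geq B+\frac{2\pi}{3D}\left(\int_{t_0}^{M_2}\sqrt H\,dt\right)^2 .
\]
Set $\zeta=M_2^2-n_0\in(0,\frac23+2\eta]$ and $y=\frac23+\eta-\frac12\zeta>0$. Integration in the variable $n$ gives $2D=\zeta^2(1+3\eta-\zeta)$ and $2\int_{t_0}^{M_2}\sqrt H\,dt\geq\zeta y$. Also
\[
3y^2\geq2y-\tfrac13=1+2\eta-\zeta\geq\frac{1+3\eta-\zeta}{1+3\eta},
\]
where the last step uses $1+2\eta-\zeta\geq1/3$. Thus
\begin{equation}\label{gain1}
\int H(\rho)\,dx\geq B+\frac{\pi}{9(1+3\eta)} .
\end{equation}

\subsubsection{The set $\{\rho>t\}$ is connected for every $t\in(0,t_0)$}

Here the gain comes from the phase. We show that the phase must vary along the low level curves, and that this variation cannot be concentrated in a small area.

{\it Variation of the phase.} Let $t\in(0,t_0)$ be a regular value of $\rho$, and let $\ell$ denote arc length. We claim that
\begin{equation}\label{var}
\int_{\{\rho=t\}}|\partial_\ell\theta|\,d\ell\geq2\pi .
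\end{equation}
The level set consists of finitely many smooth Jordan curves. The connected set $\{\rho>t\}$ lies on one side of each such curve $\gamma$, so the other side is a component $G$ of $\{\rho<t\}$ with $\partial G=\gamma$. Every component of $\{\rho<t\}$ arises in this way.

Suppose that Eq.~(\ref{var}) fails. Then $w$ has winding number zero on each $\gamma$, and a continuous branch of $\theta$ on $\gamma$ has range $[a,b]$ with $b-a<\pi$. For $\vartheta\in[b-\pi/2,a+\pi/2]$ the function $v=\operatorname{Re}(e^{-i\vartheta}w)$ is nonnegative on $\gamma$ and vanishes at infinity. It solves $\Delta v=Vv$, and $V>0$ in $G$. By the maximum principle $v\geq0$ in $G$, and for $\vartheta=(a+b)/2$ the strong maximum principle gives $v>0$. So $w\neq0$ in $G$, and the two endpoint values of $\vartheta$ show that $\theta$ stays in $[a,b]$ there.

Consequently $w$ has no zeros in the plane, $\theta$ is globally defined, and $\theta$ attains its supremum on the compact set $\{\rho\geq t\}$. By the second equation in (\ref{polar}) and the strong maximum principle, $\theta$ is constant. Then $w$ is the ground state, contrary to our assumption. This proves Eq.~(\ref{var}).

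Let $J$ be the Jacobian of the map $w:\mathbb{R}^2\to\mathbb{C}$, so that $|J|=\rho\,p\,|\partial_\ell\theta|$. Let $\chi$ be the indicator function of $(0,t_0)$. Sard's theorem, the coarea formula and Eq.~(\ref{var}) give
\begin{equation}\label{I}
\int\chi(\rho)H(\rho)|J|\,dx\geq I\equiv2\pi\int_0^{t_0}tH(t)\,dt=\frac{11\pi}{324}+o(1).
\end{equation}

{\it A bound on the Jacobian.} We use an interpolation argument of Landau's type. Take polar coordinates $(r,\varphi)$ about any point and put
\[
a_\pm(r)=\frac{1}{2\pi r}\int_0^{2\pi}w\,e^{\mp i\varphi}d\varphi .
\]
At the center, $J=|a_+(0)|^2-|a_-(0)|^2$. The expression $r^{-2}(r^3a_\pm')'$ is a Fourier coefficient of $\Delta w$, so its modulus is at most $f_*=\max_{[0,t_1]}|f|$. Hence $|a_\pm'|\leq f_*/3$, and $|a_\pm(0)|\leq t_1/r+f_*r/3$ for every $r$. Optimizing in $r$ gives $|J|\leq\frac43t_1f_*$.

At $\delta=0$ we have $t_1=1$, and the extrema of $f$ lie at $t^2=(6\pm\sqrt{21})/15$, where $|f|=0.276\ldots$ and $0.199\ldots$. Since $\frac43\times0.277<\frac38$, for small $\delta$ we have
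\begin{equation}\label{J}
|J|\leq\tfrac38\qquad\text{everywhere}.
\end{equation}

{\it The gain.} By Eq.~(\ref{J}), the function
\[
\phi=H(\rho)\left[1-\tfrac83\chi(\rho)|J|\right]
\]
is nonnegative, so we may use it in Eq.~(\ref{area}). Put $\lambda=S/F(M)$. Since $F(M)>0$, we have $M^2>1-\sqrt\delta$, so $\lambda\geq(1-\delta)/(4F_1)\to\infty$. By Eq.~(\ref{contact}), at contact points
\[
p^2\leq p_*^2\equiv2[F_1-F(t_0)]=\tfrac{4}{27}+o(1).
\]
We claim that for small $\delta$, at a contact point of level $t$,
\begin{equation}\label{point}
\sqrt\phi\geq\sqrt H-\frac{\lambda\mu}{2}-\frac{9p_*^2}{8\lambda}\,tH\chi .
\end{equation}
This is clear if $t\geq t_0$ or if $\lambda\mu/2\geq\sqrt H$. Otherwise $|\nabla\theta|^2<2/\lambda$, so $|J|\leq tp_*|\nabla\theta|=o(1)$, and therefore $(1-\frac83|J|)^{1/2}\geq1-\frac32|J|$. The claim then follows from
\[
\tfrac32\sqrt H\,tp_*|\nabla\theta|\leq\frac{\lambda}{2}\,t|\nabla\theta|^2+\frac{9p_*^2}{8\lambda}\,tH .
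\]

Now combine Eq.~(\ref{point}) with $\phi/j\geq2\lambda\sqrt\phi-\lambda^2j$ and $j+\mu\leq q$. At contact points this gives
\[
\frac{\phi}{j}\geq2\lambda\sqrt H-\lambda^2q-\tfrac94p_*^2\,tH\chi .
\]
By Eqs.~(\ref{area}) and (\ref{budget}),
\[
\int\phi\,dx\geq2\pi\left[2\lambda S-\lambda^2F(M)\right]-\tfrac94p_*^2I=B-\left[\tfrac13+o(1)\right]I .
\]
Adding $8/3$ times Eq.~(\ref{I}), we obtain
\begin{equation}\label{gain2}
\int H(\rho)\,dx\geq B+\tfrac73I-o(1)=B+\frac{77\pi}{972}-o(1).
\end{equation}

\subsection{The optimal cut-off}

Since $1/9>77/972$, Eq.~(\ref{gain1}) shows that Eq.~(\ref{gain2}) holds in both cases. By Eqs.~(\ref{poh}) and (\ref{base}), every solution other than the ground state satisfies
\begin{equation}
gN\geq\frac4\delta\left[\frac{\pi}{4\delta}-\frac{\pi}{16}+\frac{77\pi}{972}-o(1)\right]
=\frac{\pi}{\delta^2}+\left[\frac{65\pi}{972}-o(1)\right]\frac1\delta .
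\end{equation}
As $65\pi/972>0.21$, this inequality and Eq.~(\ref{N0}) prove (B).

Near $\beta_*$ the function $N_0$ increases strictly to infinity \cite[Theorem 4]{LRN}, so its inverse $\beta_0(\mathcal N)$ is defined for large $\mathcal N$. By (B), a solution with $\beta\geq\beta_0(\mathcal N)$ has $N\geq N_0(\beta)\geq\mathcal N$, and equality holds throughout only for the ground state with $\beta=\beta_0(\mathcal N)$. Inverting Eq.~(\ref{N0}), we reach the following conclusion.

\medskip\noindent
{\it If $g\mathcal N$ is sufficiently large, the largest eigenvalue among all localized solutions with $N\leq\mathcal N$ is
\begin{equation}\label{optimal}
\beta_0(\mathcal N)=\beta_*\left[1-\sqrt{\frac{\pi}{g\mathcal N}}+O\!\left((g\mathcal N)^{-3/2}\right)\right],
\end{equation}
and it is attained only by the ground state of norm $\mathcal N$.}

\section{The limit $\beta\to0$}
\label{sec-zero}

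The ground state also has the least norm at the other end of the interval. Here it is enough to apply Keller's classical eigenvalue estimate \cite{Keller} on nodal domains.

Let $u$ be a solution of Eq.~(\ref{stat}) other than the ground state, with its phase rotated so that $u>0$ at some point. By the strong maximum principle, either $\operatorname{Im}u$ changes sign, or $u$ is real and changes sign. So $-\Delta v+\beta v=Uv$, with $U=g|u|^2-h|u|^4$, has a real solution $v\in H^1$ whose positive and negative parts $v_\pm$ are both nonzero. Testing with $v_\pm$ and using the sharp Gagliardo--Nirenberg inequality \cite{Weinstein}, we get
\[
2\sqrt\beta\,\|v_\pm\|_2\|\nabla v_\pm\|_2\leq\int Uv_\pm^2\,dx\leq\left(\frac{2}{N_T}\int_{\{\pm v>0\}}U^2dx\right)^{1/2}\|v_\pm\|_2\|\nabla v_\pm\|_2 .
\]
Adding the results for the two signs gives $\int U^2dx\geq4\beta N_T$. On the other hand, $\rho\leq t_1$ implies $h|u|^2<g$, so $U^2\leq g^2|u|^4-\frac23gh|u|^6$. By the Pohozaev identity, the integral of the right-hand side is $2g\beta N$. Hence $gN\geq2N_T$.

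Since $gN_0\to N_T$ as $\beta\to0$ \cite{PVP,LRN}, {\it the ground state is the only solution of least norm for all sufficiently small $\beta$.}

\section{Other dimensions and nonlinearities}
\label{sec-general}

Let $d\geq2$, $1<a<b$ and $\beta>0$, and let $u\in H^1(\mathbb{R}^d;\mathbb{C})$ be a bounded nonzero solution of
\begin{equation}
\beta u=\Delta u+|u|^{a-1}u-|u|^{b-1}u .
\end{equation}
Section \ref{sec-contact} applies to $\rho=|u|$ with
\[
F(t)=-\frac{\beta t^2}{2}+\frac{t^{a+1}}{a+1}-\frac{t^{b+1}}{b+1}.
\]
The cut-off $\beta_*$ is now the least $\beta$ for which $F\leq0$. Write $2F=(\beta_*-\beta)t^2-H$, where $H\geq0$ does not depend on $\beta$ and has one positive zero $t_*$. The Pohozaev identity reads
\[
(\beta_*-\beta)N=\int\phi\,dx,\qquad \phi=H(\rho)+\frac{d-2}{d}|\nabla u|^2 .
\]

Let $\bar t$ be the first positive zero of $F$, and put $\sigma=\int_0^{\bar t}\sqrt{-2F}\,dt$ and $F_1=\max F$. Take $\tau=0$ and $\Omega=\{\rho>0\}$. Equation (\ref{budget}) gives $F(M)\geq0$, so $M\geq\bar t$. At a contact point with $t<\bar t$, both $p^2$ and $H$ are at least $-2F$. The arithmetic-geometric mean inequality gives $j\leq p^{2-d}[q/(d-1)]^{d-1}$. Therefore
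\[
\frac{\phi}{j}\geq\frac{2(d-1)^d}{d}\,\frac{(-2F)^{d/2}}{q^{d-1}} .
\]
By H\"older's inequality and Eq.~(\ref{budget}), $\int_0^{\bar t}(-2F)^{d/2}q^{1-d}dt\geq\sigma^d/F_1^{d-1}$. Equation (\ref{area}) now shows that {\it every such solution satisfies}
\begin{equation}\label{general}
N\geq\frac{2|S^{d-1}|}{d}\,\frac{[(d-1)\sigma]^d}{(\beta_*-\beta)F_1^{d-1}} .
\end{equation}

As $\beta\to\beta_*$ we have $F_1\sim(\beta_*-\beta)t_*^2/2$ and $\sigma\to\sigma_*=\int_0^{t_*}\sqrt H\,dt$. The right-hand side of Eq.~(\ref{general}) is thus asymptotic to
\[
\frac{|S^{d-1}|}{d}\,t_*^2\left[\frac{2(d-1)\sigma_*}{t_*^2(\beta_*-\beta)}\right]^d .
\]
This is exactly the asymptotic norm of the ground state found in Ref.~\cite[Theorem 4]{LRN}. Hence the exponent and the constant in Eq.~(\ref{general}) are optimal. The quantity $\sigma$ also appears in Brown's thin-wall bound for the action of a bounce \cite{Brown}. For $d\geq3$ a bound on the action controls the gradient term of $\phi$ and gives the right exponent for $N$, but with a constant too small by the factor $(d-2)/(2d-2)$.

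\section{Conclusions}
\label{sec-conclusion}

We have shown that the norm of every localized solution of the planar cubic-quintic NLSE diverges at the cut-off at least as fast as $(\beta_*-\beta)^{-2}$, with the optimal constant. This turns the cut-off of Ref.~\cite{PVP} into the explicit norm-dependent cut-off (\ref{cutN}). At large norm the exact cut-off is given by Eq.~(\ref{optimal}), and only the ground state attains it. No symmetry is assumed, so these statements cover vortices, multipoles and any other localized state. The asymptotically optimal bound extends to all double-power nonlinearities in dimensions $d\geq2$.

We have not computed $\delta_0$, and we do not claim that the gap in Eq.~(\ref{B}) is optimal. The exact inequality $N\geq N_0(\beta)$ is proved here near both ends of the interval $(0,\beta_*)$. In between we prove the explicit bound (\ref{A}), and the exact inequality remains open.

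\end{document}
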